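\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Sharp Bounds on S-Shaped Subgroup Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A policymaker who weighs gains and losses as in prospect theory judges a program by the mean of an S-shaped function of individual treatment effects, often within a subgroup such as the poor. This mean is not identified. \citet{kc} gave sharp bounds for monotone functions that are convex or concave and for the indicator of winning. We give explicit sharp bounds for every nondecreasing function that is convex over losses and concave over gains, for every subgroup of control ranks, and for all marginal distributions that satisfy a moment condition. Kinks, infinite slopes, and jumps at zero are allowed. The formula splits the problem into independent one-dimensional layers, and we characterize the continuous functions for which this splitting is exact.
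\end{abstract}

\section{Introduction}

The value of a program depends on how its effects are spread across people. Suppose that microfinance leaves the wealth distribution unchanged. It may have affected nobody, or it may have brought large gains to a few households and small losses to many. If people feel losses keenly and their sensitivity to gains and losses diminishes with size, the second scenario is much worse. An experiment cannot tell the two apart, so we would like to know how bad the worst scenario is.

This paper answers that question with a formula. Write $Y_0$ and $Y_1$ for the control and treated outcomes and $U$ for the rank of $Y_0$. Our object is the \emph{subgroup welfare}
\[
\E[h(Y_1-Y_0)\mid U\in A].
\]
For an interval $A$, \citet{kc} derived sharp bounds when $h$ is linear (their Theorem~1), monotone and convex or concave (Theorem~2), or the indicator of a gain or a loss (Theorem~3). We solve the problem for every nondecreasing \emph{S-shaped} $h$, meaning convex over losses and concave over gains. Under a moment condition, their three sets of bounds follow from this one. The new cases cannot be handled by adding up known sharp bounds, because different parts of $h$ have different worst cases.

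Explicit bounds for arbitrary marginals have two main sources. One is the rearrangement inequality for convex functions \citep{css}. The other is the bound on a single tail probability \citep{mak,rus}. \citet{fp} applied both to treatment effects. \citet{fr} showed that the tail bounds are not jointly attainable and tightened the resulting bounds on functionals, without reaching sharpness in general. For any $h$, the sharp bound is the value of an optimal transport problem \citep{ober,gh}; our contribution is to solve that problem. The closest result we know is due to \citet{uck}, who treated smooth costs of changing curvature when both marginals are uniform; see \citet{itt} for the S-shaped case. More recently, \citet{ck} described the possible laws of a sum of two uniforms by an infinite family of inequalities, and \citet{cw} bounded a tail probability under monotone response. We know of no earlier formula covering all S-shaped functions with general marginals, even for the entire population.

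Our argument borrows several ideas. We pass from the subgroup to the population by trimming, as in \citet{lee} and \citet{kc}. Splitting a matching problem into layers is familiar when the cost is concave in distance \citep{agg,mcc,dss}. There the marginals determine the layers, whereas ours are chosen by optimization. We encode permutations by the monotone triangles of \citet{mrr}, and the single-crossing property that we use is of the kind studied by \citet{as} for comparative statics. Our count of level crossings parallels the total variation bound for copulas in \citet{kms}.

Section~\ref{sec:exa} describes some welfare functions of interest. Section~\ref{sec:main} states the bounds, and Section~\ref{sec:concl} notes what remains open. Appendix~\ref{sec:proofs} has the proofs.

\section{Motivating Examples}\label{sec:exa}

\begin{exa}[Prospect theory]\label{ex:1}
\citet{tk} proposed $h(z)=z^{\theta}$ for gains and $h(z)=-\lambda(-z)^{\theta}$ for losses, with $0<\theta<1<\lambda$. This function is neither convex nor concave, and its slope at zero is infinite.
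\end{exa}

\begin{exa}[A fixed cost of harm]
A physician may value improvements in health linearly and incur a penalty $\kappa>0$ for each patient harmed. Then $h(z)=z-\kappa\one\{z<0\}$, which jumps at zero.
\end{exa}

\begin{exa}[Support for a reform]\label{ex:3}
Suppose that a worker supports a reform when her gain exceeds an independent standard normal taste shock. The share of supporters among low earners is the subgroup welfare with $h$ equal to the normal distribution function.
\end{exa}

\section{Main Results}\label{sec:main}

\subsection{Setting}

The distribution functions (cdfs) $F_0$ and $F_1$ of $Y_0$ and $Y_1$ are known. They may have atoms and unbounded supports. For a cdf $F$, let $Q_F(u)=\inf\{x:F(x)\ge u\}$.

We call $h:\R\to\R$ \emph{S-shaped} if it is convex on $(-\infty,0]$ and concave on $[0,\infty)$. Other reference points are handled by shifting $Y_1$. Such a function can jump only at zero. With $\kappa_-=h(0)-h(0-)\ge0$ and $\kappa_+=h(0+)-h(0)\ge0$, write
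\[
h=h_c+J,\qquad J(z)=\kappa_-\one\{z\ge0\}+\kappa_+\one\{z>0\}.
\]
Then $h_c$ is S-shaped and locally absolutely continuous. Its right derivative $h'$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$; the value $h'(0)$ is immaterial. Let $H(x)=\int_{-x}^x|h'(z)|dz$. We assume throughout that
\begin{equation}\label{eq:mom}
\E[H(2|Y_0|)]+\E[H(2|Y_1|)]<\infty.
\end{equation}
This is automatic for bounded $h$, and finite means suffice in Examples~\ref{ex:1}--\ref{ex:3}.

\subsection{Definition of the Subgroup}

Following \citet{kc}, let $U$ be uniform on $(0,1)$ with $Y_0=Q_{F_0}(U)$. A subgroup is an event $\{U\in A\}$, where $A$ is a Borel set of measure $p>0$. Let $F_A$ be the cdf of $Y_0$ in the subgroup, and let
\[
\underline G=\frac{F_1\wedge p}{p},\qquad \overline G=\frac{[F_1-(1-p)]_+}{p}
\]
be the cdfs of the lowest and the highest share $p$ of the treated outcomes. A bound is \emph{sharp} if it equals the infimum or supremum over all joint distributions of $(U,Y_1)$ with the given marginals.

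\subsection{S-Shaped Subgroup Welfare}

\subsubsection{Statement}

Fix two cdfs $F$ and $G$. For each \emph{layer} $s\in(0,1)$, define
\[
R_s=[Q_F(s),Q_G(1-s)],\qquad q_s(t)=Q_F(G(t)+s)\quad\text{for }t<Q_G(1-s).
\]
The interval $R_s$ may be empty. A \emph{list} is a set $Z=\bigcup_{k=1}^m[x_k,y_k]\subset R_s$ with $m\ge0$ and $x_1\le y_1<x_2\le\dots<x_m\le y_m$. It is a \emph{cover} if it contains every $t$ with $F(t)-G(t-)>s$. With $y_0=-\infty$, the cost of a list is
\[
K_s(Z)=\sum_{k=1}^m\biggl\{J(y_k-x_k)+\int_{y_{k-1}}^{y_k}\bigl[h'\bigl(t-(x_k\wedge q_s(t))\bigr)-h'\bigl(t-q_s(t)\bigr)\bigr]dt\biggr\}.
\]
The appendix shows that this is well defined for almost every $s$. Finally, let
\begin{equation}\label{eq:L}
\LL(h;F,G)=\int_0^1h_c\bigl(Q_G(u)-Q_F(u)\bigr)du+\int_0^1\inf_{\text{covers }Z}K_s(Z)\,ds.
\end{equation}

\begin{thm}[Bounds on S-shaped subgroup welfare]\label{thm:main}
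Let $h$ be nondecreasing and S-shaped, and let $\tilde h(z)=-h(-z)$. For every subgroup,
\[
\LL(h;F_A,\underline G)\le\E[h(Y_1-Y_0)\mid U\in A]\le-\LL(\tilde h;\overline G,F_A),
\]
and both bounds are sharp. The lower bound is attained if $\kappa_-=0$ and the upper bound if $\kappa_+=0$. If $h$ is continuous, the infimum in \eqref{eq:L} may be taken over all lists. If $p=1$, then $h$ need not be monotone.
\end{thm}

To read the formula, start from rank invariance, which gives the first integral in \eqref{eq:L}, and add rank migration in thin layers. In layer $s$, a sliver of the population leaps from $x_k$ to $y_k$, and everyone overtaken slips a little. A person who has already slipped by $s$ ranks and has treated outcome $t$ has control outcome $q_s(t)$. Thus $K_s$ nets the gains of those who leap against the losses of those overtaken. The covering requirement reflects that a share of at least $F(t)-G(t-)$ must have $Y_0\le t\le Y_1$. The substance of the theorem is that the layers can be optimized separately, with no constraint linking them.

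The bounds of \citet{kc} arise as follows. For linear $h$, every $K_s$ vanishes, which gives their Theorem~1. For $h(z)=[z]_+$ the empty list is optimal, and for $h(z)=z\wedge0$ the list $R_s$ is. These give rank invariance and rank reversal. Shifting the kink yields their second-order dominance bounds, which are equivalent to their Theorem~2. For $h(z)=\one\{z>0\}$, the least cost is one for $s<\sup_t[F(t)-G(t)]$ and zero for larger $s$. For $h(z)=\one\{z\ge0\}$, the same holds with $G(t-)$ in place of $G(t)$. This gives their Theorem~3.

If a nondecreasing $h$ is instead concave over losses and convex over gains, then $h(-\,\cdot)$ and $-h$ are S-shaped. The same proof gives the sharp bounds $\LL(h(-\,\cdot);\underline G,F_A)$ and $-\LL(-h;F_A,\overline G)$.

\subsubsection{Loss Aversion}

\citet{kt} described loss aversion as a dislike of symmetric bets. In weak form, this is
\begin{equation}\label{eq:LA}
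h(z)+h(-z)\le2h(0)\quad\text{for all }z>0.
\end{equation}
It holds in Examples~\ref{ex:1}--\ref{ex:3}, and it is exactly the condition under which one leap per layer is enough.

\begin{thm}[Worst-case welfare under loss aversion]\label{thm:LA}
Let $h$ be S-shaped. Restricting \eqref{eq:L} to covers with $m\le1$ leaves $\LL(h;F,G)$ unchanged for all marginals satisfying \eqref{eq:mom} if and only if \eqref{eq:LA} holds. If \eqref{eq:LA} holds and $h$ is continuous, then
\begin{align*}
\LL(h;F,G)={}&\int_0^1h\bigl(Q_G(u)-Q_F(u)\bigr)du\\
&-\int_0^1\sup_{\substack{x,y\in R_s\\x\le y}}\biggl[\int_{-\infty}^y\bigl\{h'\bigl(t-q_s(t)\bigr)-h'\bigl(t-(x\wedge q_s(t))\bigr)\bigr\}dt\biggr]_+ds,
\end{align*}
where the supremum is zero if $R_s$ is empty.
\end{thm}

\subsubsection{Uniform Distribution Example}

Take Example~\ref{ex:1} with $\theta=1/2$ and $\lambda=2$. Let both outcomes be uniform on $(0,1)$, and let $A=(0,b)$. Then $F_A$ and $\underline G$ are uniform on $(0,b)$, so the lower bound is $\sqrt b$ times its value at $b=1$. At $b=1$, an interval of length $w\le1-2s$ costs $\sqrt w+\sqrt s-w/\sqrt s$. This is concave in $w$ and positive at $w=0$. The best list is therefore all of $R_s$ for $s<\tau=(7-\sqrt5)/22$ and empty afterward, in agreement with \citet{uck}. The sharp lower bound is
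\[
\sqrt b\,\Bigl\{\tfrac13\bigl[1-(1-2\tau)^{3/2}\bigr]-2(1-\tau)\sqrt\tau\Bigr\}\approx-0.538\sqrt b.
\]
Rank invariance gives $0$, and rank reversal within the subgroup gives $-\sqrt b/3$, so neither is a valid bound. Integrating Theorem~3 of \citet{kc} over thresholds is valid but gives only $-4\sqrt b/3$.

The all-or-nothing choice of interval does not extend to other marginals. If $F$ is uniform on $\{0,1,103\}$ and $G$ on $\{1,2,3\}$, then for $s<1/3$ we have $R_s=[0,3]$, while the best cover is $[0,2]$. The worst case pairs $0$ with $2$, $1$ with $1$, and $103$ with $3$.

\subsection{Nonmonotone Welfare}

For bounded outcomes, monotonicity can also be relaxed within subgroups. For $0\le\tau\le p$, let $G_\tau$ be the cdf of $Q_{F_1}(V)$ with $V$ uniform on $(0,\tau)\cup(\tau+1-p,1)$.

\begin{thm}[Bounds on nonmonotone subgroup welfare]\label{thm:non}
Let $h$ be S-shaped and $|Y_0|,|Y_1|\le M$.
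\begin{enumerate}
\item[(a)] If $h$ is nondecreasing on $[0,\infty)$, the sharp lower bound on subgroup welfare is
\[
\frac1p\bigl[\LL(h^*;F^*,F_1)-(1-p)h(2M)\bigr],
\]
where $h^*(z)=h(z\wedge2M)$ and $F^*(x)=pF_A(x)+(1-p)\one\{x\ge-3M\}$.
\item[(b)] If $h$ is quasiconcave, the sharp lower bound is $\inf_{0\le\tau\le p}\LL(h;F_A,G_\tau)$.
\end{enumerate}
\end{thm}

Upper bounds follow on replacing $(Y_0,Y_1,h)$ by $(-Y_0,-Y_1,\tilde h)$. The two cases include every S-shaped function that changes direction at most once. They also include every convex function: put the reference point above all possible effects and make the function constant beyond it. So, for bounded outcomes, we obtain sharp bounds without the monotonicity required in Theorem~2 of \citet{kc}. An example is $\E[(Y_1-Y_0)^2\mid U\in A]$.

\subsection{Scope of the Decomposition}

The last result is the finite version of the decomposition. It shows that the S shape, with convexity and concavity as its limiting cases, is the whole range in which the layers separate.

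Let $\alpha_1\le\dots\le\alpha_n$ be control outcomes and $\beta_1\le\dots\le\beta_n$ treated outcomes. Put $c(i,j)=h(\beta_j-\alpha_i)$ and $d(i,j)=c(i,j+1)-c(i,j)$. For $1\le k\le n$, a \emph{$k$-path} is a nondecreasing integer sequence $r(0),\dots,r(n-k)$ with $k\le r(j)\le k+j$. Its cost is $\sum_{j=1}^{n-k}d(r(j),j)$. Let $\lambda_k$ be the least cost of a $k$-path.

\begin{thm}[Exactness of the layer decomposition]\label{thm:fin}
For every function $h$, the minimum over permutations $\sigma$ satisfies
\begin{equation}\label{eq:fin}
\min_\sigma\sum_{i=1}^nc(i,\sigma(i))\ge\sum_{i=1}^nc(i,1)+\sum_{k=1}^n\lambda_k.
\end{equation}
For continuous $h$, equality holds for all $n$, $\alpha$, and $\beta$ if and only if $h$ is convex on $(-\infty,z_0)$ and concave on $(z_0,\infty)$ for some $z_0\in[-\infty,\infty]$.
\end{thm}

Monotonicity of $h$ alone gives no structure. With $\alpha_i=ni$ and $\beta_j=j$, all differences are distinct, so any $n\times n$ assignment problem can be written in this form. Adding a steep linear function then makes $h$ increasing without changing the minimizers.

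\section{Conclusion}\label{sec:concl}

We obtained one formula for the sharp bounds on subgroup welfare under every nondecreasing S-shaped function. It joins the rearrangement bounds and the Makarov bounds and covers the value functions of prospect theory. Under loss aversion, each layer of the worst case requires a search over two numbers.

We have not treated inference. For proper subgroups, we have also left open S-shaped functions that change direction twice.

\appendix
\section{Proofs}\label{sec:proofs}

Theorems~\ref{thm:main}--\ref{thm:non} follow from a result for the entire population, Theorem~\ref{thm:pop} below. Its sharpness rests on Theorem~\ref{thm:fin}, so we begin there.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
For a permutation $\sigma$, let $S_j=\{i:\sigma(i)>j\}$. These sets start from $S_0=\{1,\dots,n\}$ and lose one element at each step. Hence the $k$th smallest element of $S_j$ traces a $k$-path. Moreover,
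\begin{equation}\label{eq:sum}
\sum_ic(i,\sigma(i))=\sum_ic(i,1)+\sum_{j=1}^{n-1}\sum_{i\in S_j}d(i,j),
\end{equation}
and the double sum is the total cost of these paths. This proves \eqref{eq:fin}.

\emph{Sufficiency.} For $\delta>0$, the increment $f_\delta(z)=h(z+\delta)-h(z)$ is quasiconcave. Indeed, its derivative is nonnegative below $z_0-\delta$, nonincreasing on $(z_0-\delta,z_0)$, and nonpositive above $z_0$.

Both sides of \eqref{eq:fin} are continuous in $c$. We may thus take $\alpha$ and $\beta$ strictly increasing. We may also make the curvature strict, by subtracting $\eps(z-z_0)^3$ from $h$, or by adding $\pm\eps z^2$ if $z_0=\pm\infty$. Then $f_\delta$ has no \emph{dip}, by which we mean three ordered points such that the value at the middle one is at most each of the other two. Consequently,
\begin{equation}\label{eq:dip}
c(\cdot,j')-c(\cdot,j)\ \text{ for }j<j'\quad\text{and}\quad c(i',\cdot)-c(i,\cdot)\ \text{ for }i'<i\quad\text{have no dip.}
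\end{equation}

Replacing two paths by their pointwise minimum and maximum preserves their total cost. So there is a pointwise smallest optimal $k$-path $r_k$. Apply the same operation to $r_k$ and $r_{k+1}$ on their common domain, keeping $r_k(n-k)$ fixed. The results are a $k$-path and a $(k+1)$-path, both of which must be optimal. Hence $r_k\le r_{k+1}$. We establish three more properties.

(i) \emph{If $r_k(j)>r_k(j-1)$, then $r_k(j)=k+j$.} Otherwise, let $i=r_k(j)<k+j$, and let $l$ be the last index with $r_k(l)=i$. On $j,\dots,l$, we can replace $i$ by either $i-1$ or $i+1$. Neither lowers the cost, so $c(\cdot,l+1)-c(\cdot,j)$ has a dip at $i$, contrary to \eqref{eq:dip}.

(ii) \emph{If $j\ge1$ and $r_k(j)=k+j$, then $r_{k+1}(j-1)=k+j$.} Put $i=k+j$, and suppose that $i'=r_{k+1}(j-1)<i$, which forces $j\ge2$. Since $r_k\le r_{k+1}$, it is feasible to raise $r_{k+1}(j-1)$ to $i$, and also to lower $r_k(j)$ to $i'$. Optimality gives $d(i',j-1)\le d(i,j-1)$ and $d(i',j)\ge d(i,j)$. So $c(i',\cdot)-c(i,\cdot)$ has a dip at $j$, a contradiction.

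(iii) \emph{If $j<n-k$ and $r_k(j)=k+j$, then $r_{k+1}(j)=k+j+1$.} This is trivial for $j=0$. If it fails for some $j\ge1$, then $r_{k+1}(j)=i$, where $i=k+j$. Let $l$ be the last index with $r_{k+1}(l)=i$. Both paths equal $i$ on $j,\dots,l$. There we can raise $r_{k+1}$ to $i+1$, or lower $r_k$ to $i-1$. So $c(\cdot,l+1)-c(\cdot,j)$ has a dip at $i$, again a contradiction.

By (i), each value of $r_k$ is first taken at an index $j$ with $r_k(j)=k+j$. Then (iii) gives $r_k<r_{k+1}$ on their common domain. Thus $S_j=\{r_k(j):k\le n-j\}$ has $n-j$ elements. By (i) and (ii), $r_k(j)$ equals $r_k(j-1)$ or $r_{k+1}(j-1)$, so $S_j\subset S_{j-1}$. Define $\sigma(i)=j$ for the unique $i\in S_{j-1}\setminus S_j$. By \eqref{eq:sum}, this permutation attains the right side of \eqref{eq:fin}.

\emph{Necessity.} Suppose that $f_\delta(z_2)<f_\delta(z_1)\wedge f_\delta(z_3)$ for some $z_1>z_2>z_3$. Take $n=3$, $\alpha_i=-z_i$, and $\beta=(0,\delta,\delta)$. Then $d(i,1)=f_\delta(z_i)$ and $d(i,2)=0$, so $\sum_k\lambda_k=2f_\delta(z_2)$. Since $S_1$ in \eqref{eq:sum} has two distinct elements, \eqref{eq:fin} is strict.

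Equality for all inputs therefore makes every $f_\delta$ quasiconcave. The linear interpolant of $h$ on $\delta\mathbb Z$ is then convex below and concave above some $z_\delta\in[-\infty,\infty]$. Let $\delta\to0$ along a sequence on which $z_\delta$ converges. The limit is the required $z_0$.
\end{proof}

We now pass to arbitrary marginals and allow $h$ to jump.

\begin{thm}[Optimal transport with an S-shaped cost]\label{thm:pop}
Let $h$ be S-shaped and $\int H(2|x|)\,d(F+G)(x)<\infty$. Then
\[
\inf_{X\sim F,\ Y\sim G}\E[h(Y-X)]=\LL(h;F,G).
\]
The infimum is attained if $\kappa_-=0$. If $h$ is continuous, covers may be replaced by lists in \eqref{eq:L}.
\end{thm}

\begin{proof}
Denote the infimum by $\mu$ and the first integral in \eqref{eq:L} by $C$. We have
\begin{equation}\label{eq:env}
|h_c(y-x)|\le|h_c(0)|+H(2|x|)+H(2|y|).
\end{equation}
So $\E[h_c(Y-X)]$ is continuous on the weakly compact set of couplings. If $\kappa_-=0$, then $J$ is lower semicontinuous, and the infimum is attained.

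\medskip\noindent\emph{Step 0: Preliminaries.} For a list $Z$, let $\xi_Z(t)=x_k\wedge q_s(t)$ for $y_{k-1}\le t<y_k$, and $\xi_Z(t)=q_s(t)$ for $t\ge y_m$. Define
\[
I_s(\xi)=\int_{-\infty}^{Q_G(1-s)}\bigl[h'(t-\xi(t))-h'(t-q_s(t))\bigr]dt,
\]
so that $K_s(Z)=I_s(\xi_Z)+\sum_kJ(y_k-x_k)$. Note that $t<Q_G(1-s)$ is equivalent to $s<1-G(t)$. We discard a null set of layers to secure three facts.

(a) For Borel $\psi\ge0$,
\[
\int_0^{1-G(t)}\psi(q_s(t))ds=\int_{G(t)}^1\psi(Q_F(u))du\le\int\psi\,dF.
\]
By Fubini's theorem and the moment condition, for almost every $s$ the function $h'(t-q_s(t))$ is integrable over bounded sets of $t$. Likewise, $t-q_s(t)$ is a nonzero continuity point of $h'$ for almost every $t$. We also assume that $Q_F$ is continuous at $s$ and $Q_G$ at $1-s$, so $q_s(t)\to Q_F(s)$ as $t\to-\infty$.

For $t<Q_F(s)$, the integrand of $I_s(\xi_Z)$ is nonnegative and nonincreasing in $x_1$. It vanishes near $-\infty$ if $x_1>Q_F(s)$. In particular, $K_s(Z)$ is well defined in $(-\infty,\infty]$. Its infima over lists and over covers are Lebesgue measurable in $s$, since their strict sublevel sets are projections of Borel sets.

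(b) For fixed $m$, $I_s(\xi_Z)$ is upper semicontinuous in the endpoints of $Z$. Indeed, along a convergent sequence of lists, the integrands converge almost everywhere. On bounded sets they are uniformly integrable, being bounded by $\sum_k|h'(t-x_k)|+|h'(t-q_s(t))|$. Near $-\infty$, by (a), they eventually vanish if the limiting $x_1$ exceeds $Q_F(s)$, and otherwise they are at most the limiting integrand.

(c) The function $\gamma(t)=F(t)-G(t-)$ is upper semicontinuous. Any function on $\R$ has at most countably many local maximum values. We assume that $s$ is neither a local maximum value of $\gamma$ nor a one-sided limit of $\gamma$ at an atom of $F$ or $G$. If $Z$ is a cover, then $\gamma\le s$ on the open set $\R\setminus Z$, and hence $\gamma<s$ there. It follows that
\begin{equation}\label{eq:gap}
q_s(t)>t\ \text{ for }t\notin Z,\qquad q_s(t)\ge x_k\ \text{ for }t\ge x_k.
\end{equation}

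\medskip\noindent\emph{Step 1: Layers of a coupling.} For a coupling $(X,Y)$ and $s<1-G(t)$, let
\[
\xi_s(t)=\inf\{x:P(X\le x,Y>t)\ge s\}.
\]
The Fr\'echet inequalities give $Q_F(s)\le\xi_s(t)\le q_s(t)$. The map $s\mapsto\xi_s(t)$ carries Lebesgue measure to $P(X\in\cdot\,,Y>t)$. In particular, $\xi_s(t)\ne t$ for almost every $(s,t)$.

Write $X=Q_F(V)$ with $V$ uniform, and put $Y^*=Q_G(V)$. By Fubini's theorem,
\begin{align*}
\E[h_c(Y-X)]-C&=\int_\R\E\bigl[h'(t-X)(\one\{Y>t\}-\one\{Y^*>t\})\bigr]dt\\
&=\int_\R\int_0^{1-G(t)}\bigl[h'(t-\xi_s(t))-h'(t-q_s(t))\bigr]ds\,dt.
\end{align*}
Since $h'$ is unimodal, the negative part of the last integrand is almost everywhere at most
\[
\one\{t\in R_s\}\bigl(|h'(t-Q_F(s))|+|h'(t-q_s(t))|\bigr).
\]
The first term has integral at most $\int_0^1H(|Q_G(1-s)-Q_F(s)|)ds<\infty$. In the second, substitute $u=G(t)+s$. Then $G(t)<u\le F(t)+G(t)$, so $t$ lies between $Q_F(u/2)\wedge Q_G(u/2)$ and $Q_G(u)$. The integral is thus at most $\int_0^1H(2\rho(u))du<\infty$, where $\rho(u)$ is the largest absolute value of $Q_F$ and $Q_G$ at $u$ and $u/2$. We may therefore change the order of integration:
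\begin{equation}\label{eq:id}
\E[h_c(Y-X)]=C+\int_0^1I_s(\xi_s)ds,
\end{equation}
and $I_s(\xi_s)$ is integrable in $s$. Under rank reversal, $\xi_s$ is the constant $Q_F(s)$, so $I_s(Q_F(s))$ is integrable as well.

\medskip\noindent\emph{Step 2: Validity.} Fix a coupling, and let
\[
\ell(t)=P(X\le t\le Y),\qquad Z_s=\{t:\ell(t)\ge s\}.
\]
The function $\ell$ is upper semicontinuous, and it is continuous off the atoms of $F$ and $G$. Also, $\gamma(t)\le\ell(t)\le F(t)\wedge(1-G(t-))$. So $Z_s$ is a closed subset of $R_s$ that contains $\{\gamma>s\}$.

We count its components. For a grid $t_1<\dots<t_n$, let $N(s)$ be the number of $i$ with $\ell(t_{i-1})<s\le\ell(t_i)$, where $t_0=-\infty$ and $\ell(t_0)=0$. Then
\[
\int_0^1N(s)ds=\sum_i[\ell(t_i)-\ell(t_{i-1})]_+\le\sum_iP(t_{i-1}<X\le t_i\le Y).
\]
This is at most $P(X\le Y)$, and at most $P(X<Y)$ if the grid contains no atom.

Let the grids increase to a countable dense set that contains all atoms. Unless $s$ is a local maximum value of $\ell$, this set has a dense intersection with both $Z_s$ and its complement. Then $\liminf N(s)$ is at least the number of components of $Z_s$. With a dense set that avoids the atoms, $\liminf N(s)$ is at least the number of nondegenerate components. By Fatou's lemma, $Z_s=\bigcup_k[x_k,y_k]$ is a cover for almost every $s$, and $\sum_kJ(y_k-x_k)$ is bounded by a function of $s$ whose integral is at most
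\[
\kappa_-P(X\le Y)+\kappa_+P(X<Y)=\E[J(Y-X)].
\]

Next we compare $\xi_s$ with $\xi_{Z_s}$. Let $t\in[x_k,y_k)$ not be an atom. Then $P(X\le t,Y>t)\ge s$. For $x$ just below $x_k$, we have $P(X\le x,Y>t)\le\ell(x)<s$. Hence
\[
\xi_{Z_s}(t)=x_k\le\xi_s(t)\le t.
\]
Now let $t\notin Z_s$. Then $P(X\le t,Y>t)<s$. For any $x_k>t$, we have $P(X\le x_k,Y>t)\ge\ell(x_k)\ge s$. Together with $\xi_s\le q_s$, this gives
\[
t<\xi_s(t)\le\xi_{Z_s}(t).
\]
Concavity over gains in the first case and convexity over losses in the second yield $h'(t-\xi_s(t))\ge h'(t-\xi_{Z_s}(t))$ almost everywhere. So $I_s(\xi_s)\ge I_s(\xi_{Z_s})$. With \eqref{eq:id} and the count above, $\E[h(Y-X)]\ge\LL(h;F,G)$.

\medskip\noindent\emph{Step 3: Sharpness for continuous $h$.} Let $W(s)\le0$ be the infimum of $I_s(\xi_Z)$ over all lists. We show that
\begin{equation}\label{eq:W}
\mu\le C+\int_0^1W(s)ds.
\end{equation}
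Every cover is a list, so \eqref{eq:W} and Step~2 prove the theorem for continuous $h$.

First let $F$ and $G$ be the empirical cdfs of $\alpha$ and $\beta$, and let $(k-1)/n<s<k/n$. Then $R_s=[\alpha_k,\beta_{n-k+1}]$, and $q_s=\alpha_{k+j}$ for $\beta_j\le t<\beta_{j+1}$, where $\beta_0=-\infty$. Each $\xi_Z$ is a nondecreasing step function between $\alpha_k$ and $q_s$.

Suppose that such a function takes a value $x\notin\{\alpha_i\}$ on a maximal interval $[t_1,t_2)$. This step contributes $h(t_2-x)-h(t_1-x)$, which is quasiconcave in $x$. So, in one of the two directions, we can move $x$ to the nearest $\alpha_i$ or neighboring value without raising $I_s$. Similarly, a jump from $x$ to $x'$ at $t\notin\{\beta_j\}$ enters through $h(t-x)-h(t-x')$, which is quasiconcave in $t$. It can be moved to a $\beta_j$ or to a neighboring jump. These moves preserve the constraints.

After finitely many moves, the function equals $\alpha_{r(j)}$ on $[\beta_j,\beta_{j+1})$ for some $k$-path $r$. Thus
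\[
W(s)\ge\lambda_k-\sum_{j=1}^{n-k}d(k+j,j).
\]
Applying \eqref{eq:sum} to the identity permutation, we see that $C+\int W$ is at least $1/n$ times the right side of \eqref{eq:fin}. Theorem~\ref{thm:fin} now gives \eqref{eq:W}.

We extend \eqref{eq:W} by two successive approximations.
\begin{enumerate}
\item[(A)] Let $F$ and $G$ be arbitrary and $h'$ bounded above, hence locally bounded. On each interval $((i-1)/n,i/n]$, replace $Q_F$ by the number closest to zero in the closed convex hull of its values there. Do the same for $Q_G$. The cdfs change by at most $1/n$.
\item[(B)] For any continuous S-shaped $h$, keep the marginals and $h(0)$, and replace $h'$ by $h'\wedge n$.
\end{enumerate}
Let $\mu_n$, $C_n$, and $W_n$ refer to the $n$th problem. Represent couplings by quantile transforms of a pair of uniforms. In both approximations, the welfare converges in probability, uniformly in the joint law of that pair. It is also bounded by the right side of \eqref{eq:env} for the limiting problem. Hence $\mu_n\to\mu$ and $C_n\to C$. Since $W_n\le0$, by Fatou's lemma it suffices to prove $\limsup W_n(s)\le W(s)$ for almost every $s$.

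Confining lists to the interior of $R_s$ does not change $W(s)$. If $R_s$ is nondegenerate, contract a list toward the midpoint and use (b). If $R_s$ is a point, the only nonempty list has nonnegative cost by (a). So fix a nonempty interior list. It is a list in the $n$th problem for large $n$.

In (A), the functions $q_s$ converge for almost every $(s,t)$, and they are monotone in $t$. So, for large $n$, the integrands vanish outside a fixed interval $[t_0,y_m]$ and are uniformly bounded on it. They converge almost everywhere by (a). In (B), the integrands also vanish outside a fixed bounded interval, and (a) supplies an integrable bound. In both cases, the cost of the list converges by dominated convergence. This proves \eqref{eq:W}.

\medskip\noindent\emph{Step 4: Sharpness with jumps.} Let $J_{\eps,\delta}$ be zero below $-\eps$, rise linearly by $\kappa_-$ on $[-\eps,0]$ and by $\kappa_+$ on $[0,\delta]$, and be constant afterward. Then $h_c+J_{\eps,\delta}$ is continuous and S-shaped. As $\delta\downarrow0$, it increases to a function that is at least $h$. The minima of increasing continuous functions on a compact set converge to the minimum of their limit. So we can choose $J_\eps=J_{\eps,\delta(\eps)}$ such that $\E[(h_c+J_\eps)(Y-X)]\ge\mu-\eps$ for every coupling.

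Define
\[
T_{s,\eps}(Z)=\int_{-\infty}^{Q_G(1-s)}J_\eps'(t-\xi_Z(t))dt.
\]
The identity in (a) gives $\int_0^1T_{s,\eps}(\emptyset)ds=\E[J_\eps(Y^*-X)]$. Thus \eqref{eq:W}, applied to $h_c+J_\eps$, reads
\begin{equation}\label{eq:eps}
\mu-\eps\le C+\int_0^1\inf_{\text{lists }Z}\bigl\{I_s(\xi_Z)+T_{s,\eps}(Z)\bigr\}ds.
\end{equation}
The choice $Z=R_s$ bounds the infimum by the integrable function $[I_s(Q_F(s))]_++\kappa_-+\kappa_+$. This holds also when $R_s$ is empty, since then $q_s>Q_G(1-s)$ and $T_{s,\eps}(\emptyset)\le\kappa_-$. Let $\eps\to0$ along a sequence. By Fatou's lemma, it suffices to show that the upper limit of the infimum in \eqref{eq:eps} is at most $K_s(Z)$ for every cover $Z$.

Move each endpoint of each nondegenerate interval of $Z$ slightly outward, unless it is an endpoint of $R_s$. The new cover $Z'=\bigcup_k[x_k,y_k]$ has the same $J$ terms, and by (b) its cost is larger by at most an arbitrarily small amount. So it is enough to prove
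\begin{equation}\label{eq:T}
T_{s,\eps}(Z')\le\sum_kJ(y_k-x_k)\quad\text{for all small }\eps.
\end{equation}
By \eqref{eq:gap}, $\xi_{Z'}=x_k$ on $[x_k,y_k)$. So each nondegenerate interval contributes at most $\kappa_+$.

It remains to treat the gaps, that is, the components of $\R\setminus Z'$. If $(-\infty,Q_F(s))$ is a gap, then $\xi_{Z'}=x_1$ on it, and it contributes $\kappa_-$. If $(Q_G(1-s),\infty)$ is a gap, it contributes nothing.

In any other gap, $\gamma<s$, and the limits of $\gamma$ from within the gap at its finite ends are also below $s$. At a moved endpoint, this follows from upper semicontinuity. Any other finite end is a degenerate interval, around which $\gamma<s$. A limit equal to $s$ there would be a one-sided limit at an atom or a local maximum value, and (c) excludes both. Consequently, for small $\eps$,
\[
F(t+\eps)-G(t)<s\quad\text{whenever }[t,t+\eps]\text{ lies in the gap.}
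\]
Indeed, violating points are bounded because $s>0$. As $\eps\to0$, they would accumulate at an interior point with $\gamma\ge s$, or at an end where the limit of $\gamma$ from within is at least $s$.

For these $t$, we have $\xi_{Z'}(t)>t+\eps$, so the integrand of $T_{s,\eps}$ vanishes. The other points of the gap lie within $\eps$ of its right end. There $\xi_{Z'}(t)>t$, so the integrand is at most $\kappa_-/\eps$. Hence each of the first $m$ gaps contributes at most $\kappa_-$, and the last contributes nothing. This proves \eqref{eq:T}.
\end{proof}

The remaining theorems are now short.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $U\in A$, the cdf of $Y_1$ is at most $\underline G$. A quantile transform therefore gives, on this event, a variable $Y\le Y_1$ with conditional cdf $\underline G$. By monotonicity and Theorem~\ref{thm:pop},
\[
\E[h(Y_1-Y_0)\mid U\in A]\ge\E[h(Y-Y_0)\mid U\in A]\ge\LL(h;F_A,\underline G).
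\]
Conversely, take any coupling $(X,Y)$ of $F_A$ and $\underline G$. For $U\in A$, draw $Y_1$ from the law of $Y$ given $X=Q_{F_0}(U)$. For $U\notin A$, draw it from $(F_1-p\underline G)/(1-p)$. Then $Y_1\sim F_1$, and the subgroup has the chosen coupling. So sharpness and attainment carry over from Theorem~\ref{thm:pop}.

For the upper bound, use $\overline G$ and $h(Y-X)=-\tilde h(X-Y)$. The function $\tilde h$ is S-shaped, with $\kappa_-$ and $\kappa_+$ interchanged. If $p=1$, then $Y=Y_1$, and monotonicity is not used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LA}]
Take consecutive intervals $[x_k,y_k]$ and $[x_{k+1},y_{k+1}]$ of a cover, of lengths $v$ and $w$, and let $g=x_{k+1}-y_k$. Merging them changes $\xi_Z$ only on $[y_k,y_{k+1})$, where it becomes $x_k$ by \eqref{eq:gap}. Before merging, \eqref{eq:gap} gives $h'(t-\xi_Z(t))\ge h'(t-x_{k+1})$ almost everywhere on this interval. So merging lowers the cost by at least
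\[
h(v)+h(w)-h(-g)-h(v+g+w)\ge2h(0)-h(g)-h(-g),
\]
where we used that the concave function $h-h(0)$ is subadditive on $[0,\infty)$. Under \eqref{eq:LA}, this is nonnegative, so all intervals can be merged.

Conversely, let $F=G$ be uniform on $\{0,z\}$. For $s<1/2$, the only cover with $m\le1$ is $[0,z]$, and for $s>1/2$ the set $R_s$ is empty. The restricted formula equals $[h(z)+h(-z)]/2$. The coupling $Y=X$ gives $h(0)$, so \eqref{eq:LA} is necessary.

Finally, the infimum over lists with $m\le1$ lies between the infimum over all lists and that over covers with $m\le1$. For continuous $h$ satisfying \eqref{eq:LA}, both of the latter yield $\LL$. This gives the displayed formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
(a) The function $h^*$ is S-shaped. Let $X=Y_0$ if $U\in A$ and $X=-3M$ otherwise. Then $X\sim F^*$ and
\[
\E[h^*(Y_1-X)]=p\,\E[h(Y_1-Y_0)\mid U\in A]+(1-p)h(2M).
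\]
Every coupling of $F^*$ and $F_1$ arises by drawing $Y_1$ conditionally on $X$. Theorem~\ref{thm:pop} gives the claim.

(b) Partition $\R$ into a left part on which $h$ is nondecreasing and a right part on which it is nonincreasing; either may be empty. Let $\tau$ be the probability that $U\in A$ and $Y_1-Y_0$ lies in the left part. As in the proof of Theorem~\ref{thm:main}, lower $Y_1$ on this event so that it is distributed as the lowest share $\tau$ of the treated outcomes. On the rest of the subgroup, raise it to the highest share $p-\tau$. Neither change raises welfare, and the subgroup's treated outcome now has cdf $G_\tau$. Conversely, every coupling of $F_A$ and $G_\tau$ can be realized in the subgroup, as before. Theorem~\ref{thm:pop} completes the proof.
\end{proof}

\end{document}
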